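\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Complexes of projective modules over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\LH}{{\scriptstyle{{\bf LH}}}}
\newcommand{\HH}{{\scriptstyle{{\bf H}}}}
\newcommand{\Fbar}{\overline{\mathfrak{F}}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Proj}{{\tt Proj}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\eop}{\hfill $\Box$}

\begin{document}

\begin{abstract}
We characterize the pairs $(k,G)$, where $k$ is any ring and $G$ is any
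group, for which all acyclic complexes of projective $kG$-modules are
contractible. This removes both hypotheses from a theorem of Emmanouil and
Talelli on hierarchically defined groups and commutative coefficients. The
condition on $G$ is a lifting property of the trivial module over prime
fields; it is equivalent to the validity for $G$ of Kropholler's vanishing
theorem. We deduce an analogue of Serre's theorem on subgroups of finite
index and show that the groups over which contractibility is detected by
finite subgroups form an extension-closed class. We also prove that our
condition can be replaced neither by the finiteness of the projective
dimension of modules of type FP$_{\infty}$, nor by any Borel condition on
the group.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

\noindent
By Maschke's theorem, the algebra $kG$ of a finite group is semisimple
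exactly when $k$ is semisimple and the order of $G$ is invertible in $k$.
Semisimplicity is lost for infinite groups, but a weaker property often
survives. A ring $R$ is semisimple if all acyclic complexes of $R$-modules
are contractible, and one may ask for this only when the complex consists of
projective modules. If $\PP(R)$ is the class of cokernels of acyclic
complexes of projective modules and $\Proj(R)$ is the class of projective
modules, the weaker property reads $\PP(R)=\Proj(R)$. For commutative
Noetherian rings it amounts to regularity \cite{II}. For right coherent rings
it holds if and only if all right modules of type FP$_{\infty}$ have finite
projective dimension \cite{CET}. Group algebras, however, are seldom
coherent.

Emmanouil and Talelli \cite[Theorem 2.6]{ET2} have obtained a version of
Maschke's theorem for this property, building on \cite{DT,ER,ET1}. They
assume that $k$ is commutative and that $G$ lies in the class $\Fbar(k)$,
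which is generated from the finite groups by Kropholler's operation $\LH$ and
two versions of Talelli's operation $\Phi$. Under these assumptions, they
prove that $\PP(kG)=\Proj(kG)$ if and only if $\PP(k)=\Proj(k)$ and the
orders of the finite subgroups of $G$ are invertible in $k$. Some condition
on $G$ is unavoidable. Indeed, Thompson's torsion-free group is of type
FP$_{\infty}$ and its cohomology with group ring coefficients vanishes
\cite{BrG}, so that the dual of a free resolution of $\Z$ of finite type is
acyclic without being contractible.

Our aim is to determine that condition exactly. Let $K$ be a field. We say
that $G$ is {\em $K$-tame} if, for any complex
$\cdots \rightarrow C_1 \rightarrow C_0 \rightarrow 0$ of finitely generated
free $KG$-modules, every chain map from it to the trivial module $K$ has a
lift to the bar resolution which is zero in all large degrees. For a ring
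$k$, let $\Pi(k)$ be the set of prime fields $K$ with
$k \otimes_{\Z} K \neq 0$. Thus, $\mathbb{F}_p \in \Pi(k)$ if $p$ is not a
unit in $k$, and $\mathbb{Q} \in \Pi(k)$ if $k$ has characteristic $0$.

\medskip

\noindent
{\bf Theorem A.}
{\em For any ring $k$ and any group $G$, the following are equivalent:

(i) $G$ is $K$-tame for all $K \in \Pi(k)$ and every acyclic complex of
projective $k$-modules is contractible.

(ii) Every acyclic complex of projective $kG$-modules is contractible.

(iii) Every acyclic complex of projective modules over any crossed product
$k*G$ is contractible.}

\medskip

\noindent
In particular, $k$ and $G$ interact only through the set $\Pi(k)$. There is
also a notion of tameness relative to a family of subgroups, which lets us
treat arbitrary torsion and rings with $\PP(k) \neq \Proj(k)$. Let $\T(k)$ be
the class of groups that are $K$-tame relative to their finite subgroups for
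all $K \in \Pi(k)$. We show that the equivalence of Emmanouil and Talelli
holds for all $\T(k)$-groups, and that no group outside $\T(k)$ satisfies
condition (ii) above (Theorem 2.3).

\medskip

\noindent
{\bf Theorem B.}
{\em Let $k$ be a non-zero ring.

(i) A group $G$ lies in $\T(k)$ if and only if the contractibility of
complexes of projective $kG$-modules is detected by the finite subgroups
of $G$.

(ii) The class $\T(k)$ is closed under subgroups, extensions and $\LH$. It
properly contains $\Fbar(\Z)$, and also $\Fbar(k)$ if $k$ is commutative.

(iii) Assume that the finite subgroups of a group $G$ have order invertible
in $k$. If $\PP(kH)=\Proj(kH)$ for some subgroup $H$ of finite index, then
$\PP(kG)=\Proj(kG)$.}

\medskip

\noindent
Assertion (iii) is an analogue of Serre's theorem on cohomological dimension
\cite[Chapter VIII, Theorem 3.1]{Br}; it needs no hierarchical hypothesis.

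One might hope for a simpler criterion than tameness. The coherent case
suggests testing modules of type FP$_{\infty}$, while the examples above
suggest a list of forbidden subgroups. Both suggestions fail.

\medskip

\noindent
{\bf Theorem C.}
{\em (i) There is a torsion-free $2$-generator group $D$, such that every
$KD$-module of type FP$_2$ has finite projective dimension for any field $K$,
whereas $\PP(kD) \neq \Proj(kD)$ for any non-zero ring $k$.

(ii) Let $k$ be a non-zero ring with $\PP(k)=\Proj(k)$. In the space of marked
$2$-generator groups, the torsion-free groups $G$ with $\PP(kG)=\Proj(kG)$
form a coanalytic set that is not Borel.}

\medskip

\noindent
Several ingredients have a history. Factoring maps out of complexes of finite
type through finite complexes is an idea from Vogel's theory of regular rings
(see \cite{Bih}), and the duals of such complexes are central to Neeman's
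work \cite{N}. The vanishing of continuous homological functors was
established for $\LH\mathfrak{F}$-groups by Kropholler \cite[\S 3]{Krop}; we
show that it characterizes tameness. Reduction to finite subgroups is studied
for particular classes of groups in \cite{DG,ER,GP}. The proof of Theorem
B(iii) uses tensor induction, as in Serre's theorem and in the construction
of the Evens norm \cite{Ev}. The groups that separate $\T(k)$ from $\Fbar(k)$
were constructed by Fournier-Facio and Sun \cite{FS}. Theorem C(ii) is
modelled on a result of Wesolek and Williams on elementary amenable groups
\cite{WW}. We do not settle the corresponding problem for complexes of
injective modules; see Remarks 4.5.

\medskip

\noindent
{\em Notations and terminology.}
Rings have a unit and need not be commutative. Modules are left modules,
unless we say otherwise. Complexes are indexed homologically, $Z_n{\bf A}$
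denotes the $n$-cycles of ${\bf A}$ and tensor products of complexes are
formed using direct sums. We write $M_H$ for the coinvariants of $M$ under a
group $H$. An undecorated tensor product is taken over the ground field and
carries the diagonal action, whereas $M \boxtimes M$ denotes $M \otimes M$ as
a module over $G \times G$.

\section{Preliminaries}

\noindent
This Section collects some facts about complexes, crossed products and group
classes that are used later on.

\medskip

\noindent
{\sc I.\ Pure acyclic complexes.}
A complex ${\bf P}$ of $R$-modules is pure acyclic if $L \otimes_R {\bf P}$
is acyclic for every right module $L$. A complex of flat modules is pure
acyclic if and only if it is acyclic and its cycles are flat. By dimension
shifting, it is enough that it be acyclic and its cycles have uniformly
bounded flat dimension. We shall use the theorem of Benson and Goodearl
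\cite[Theorem 2.5]{BG} and Neeman \cite[Theorem 8.6]{N}: {\em over any ring,
a pure acyclic complex of projective modules is contractible.}

\medskip

\noindent
{\sc II.\ Syzygies of complexes.}
Any complex ${\bf A}$ of $R$-modules fits into an exact sequence
\[ 0 \longrightarrow {\bf A}' \longrightarrow {\bf Q} \longrightarrow {\bf A}
   \longrightarrow 0 , \]
where ${\bf Q}$ is a contractible complex of free modules. We call ${\bf A}'$
a syzygy of ${\bf A}$. If ${\bf A}$ is acyclic, then so is ${\bf A}'$ and the
sequence remains exact on cycles. Since $Z_n{\bf Q}$ is projective,
$Z_n{\bf A}'$ is then a first syzygy of the module $Z_n{\bf A}$.

\begin{Lemma}
Let ${\bf A}$ be a complex of $\Z G$-modules, each of which is a filtered
colimit of modules induced from the trivial subgroup, and let ${\bf A}'$ be a
syzygy of ${\bf A}$. Then, ${\bf A}'$ consists of flat $\Z G$-modules and
$H_n({\bf A}'_H) \simeq H_{n+1}({\bf A}_H)$ for all $n$ and all subgroups
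$H \subseteq G$.
\end{Lemma}

\pf
For an abelian group $V$, the functor
$\Tor_j^{\Z G}(-,\Z G \otimes_{\Z} V) = \Tor_j^{\Z}(-,V)$ is zero if
$j \geq 2$ and vanishes on $\Z[H \backslash G]$ if $j=1$. Hence, the terms of
${\bf A}$ have flat dimension at most $1$ and the sequence
$0 \rightarrow {\bf A}'_H \rightarrow {\bf Q}_H \rightarrow {\bf A}_H
\rightarrow 0$ is exact. Its middle term is contractible. \eop

\medskip

\noindent
{\sc III.\ Crossed products.}
A crossed product $R=k*G$ is a $G$-graded ring with identity component $k$,
which has a unit $\bar{g}$ of degree $g$ for each $g \in G$. For example, if
$N$ is a normal subgroup of $G$, then $kG=(kN)*(G/N)$. If $L$ is a right and
$M$ a left $R$-module, then $G$ acts on the abelian group $L \otimes_k M$ by
$g(x \otimes y) = x\bar{g}^{-1} \otimes \bar{g}y$, and
\[ (L \otimes_k M)_H = L \otimes_{k*H} M \]
for any subgroup $H$. The summands of
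$L \otimes_k R = \bigoplus_g L \otimes \bar{g}$ are permuted freely, so that
this $\Z G$-module is induced from the trivial subgroup. By the
Lazard-Govorov theorem, Lemma 1.1 therefore applies to $L \otimes_k {\bf P}$
for any complex ${\bf P}$ of flat $R$-modules.

\medskip

\noindent
{\sc IV.\ Hierarchical group classes.}
Let $\mathfrak{C}$ be a class of groups. The class $\HH\mathfrak{C}$ is the
smallest one that contains $\mathfrak{C}$ and contains every group acting
cellularly on a finite dimensional contractible complex with stabilizers
already in the class. A group is in $\LH\mathfrak{C}$ if each of its finitely
generated subgroups lies in an $\HH\mathfrak{C}$-subgroup \cite{Krop}. For
commutative $k$, a group $G$ is in $\Phi(k)\mathfrak{C}$ (resp.\ in
$\Phi(k)_{flat}\mathfrak{C}$) if a $kG$-module has finite projective (resp.\
flat) dimension as soon as its restrictions to the $\mathfrak{C}$-subgroups
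have uniformly bounded projective (resp.\ flat) dimension. The class
$\Fbar(k)$ is the closure of the class $\mathfrak{F}$ of finite groups under
$\LH$, $\Phi(k)$ and $\Phi(k)_{flat}$; cf.\ \cite[\S 1.I]{ET2}.

\section{Tame groups and contractibility}

\noindent
We first study tameness over a field. We then pass to arbitrary rings and
prove Theorems A and B(i).

A family $\mathcal{H}$ is a non-empty set of subgroups of $G$, closed under
conjugation and under taking subgroups. Given a field $K$, we consider the
$G$-set $\Delta = \bigsqcup_{H \in \mathcal{H}} G/H$ and the standard
resolution ${\bf E} \longrightarrow K$, where $E_n=K[\Delta^{n+1}]$. Its
terms are permutation modules with stabilizers in $\mathcal{H}$. Any
$H \in \mathcal{H}$ fixes a point of $\Delta$, so that
${\bf E} \longrightarrow K$ is a homotopy equivalence over $KH$.

We say that $G$ is {\em $K$-tame relative to $\mathcal{H}$} if, for any
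complex ${\bf C}$ of finitely generated free $KG$-modules with $C_n=0$ for
$n<0$, every chain map ${\bf C} \longrightarrow K$ lifts to a chain map
$f : {\bf C} \longrightarrow {\bf E}$ with $f_n=0$ for $n \gg 0$. No
exactness is required of ${\bf C}$. For $\mathcal{H}=\{1\}$ we recover the
notion in the Introduction. In that case ${\bf E}$ may be replaced by any
projective resolution, so that groups of finite cohomological dimension over
$K$ are $K$-tame.

A homological functor on $KG$-modules is a sequence $h=(h_n)_{n \in \Z}$ of
covariant functors to abelian groups, with natural connecting maps $\partial$
that turn short exact sequences into doubly infinite exact sequences. It is
continuous if each $h_n$ commutes with filtered colimits.

\begin{Proposition}
For a field $K$, a group $G$ and a family $\mathcal{H}$, the following are
equivalent:

(i) $G$ is $K$-tame relative to $\mathcal{H}$.

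(ii) Any continuous homological functor on $KG$-modules that vanishes on
$K[G/H]$ for all $H \in \mathcal{H}$ also vanishes on $K$.

(iii) If ${\bf P}$ is a complex of flat $KG$-modules and ${\bf P}_H$ is
acyclic for all $H \in \mathcal{H}$, then ${\bf P}_G$ is acyclic.

(iv) If ${\bf P}$ is a complex of projective $KG$-modules that is
contractible over $KH$ for all $H \in \mathcal{H}$, then ${\bf P}_G$ is
acyclic.
\end{Proposition}

\pf
(i)$\rightarrow$(ii): Let $h$ be such a functor and $u \in h_m(K)$. We
construct finitely generated modules $X_n$ and classes
$u_n \in h_{m-n}(X_n)$, starting with $X_0=K$ and $u_0=u$. Given $(X_n,u_n)$,
choose an exact sequence
\begin{equation}
 0 \longrightarrow L_n \longrightarrow C_n \longrightarrow X_n
   \longrightarrow 0
\end{equation}
with $C_n$ finitely generated and free. By continuity, $\partial u_n$ is the
image of a class $u_{n+1} \in h_{m-n-1}(X_{n+1})$ for some finitely generated
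submodule $X_{n+1} \subseteq L_n$. The composites
$C_{n+1} \rightarrow X_{n+1} \rightarrow C_n$ define a complex ${\bf C}$ and
$C_0 \rightarrow X_0$ defines a chain map ${\bf C} \longrightarrow K$. Let
$f : {\bf C} \longrightarrow {\bf E}$ be a lift that vanishes in large
degrees.

We break ${\bf E}$ into short exact sequences
\begin{equation}
 0 \longrightarrow Y_{n+1} \longrightarrow E_n \longrightarrow Y_n
   \longrightarrow 0 ,
\end{equation}
where $Y_0=K$. Then, $f_n$ induces a morphism from (1) to (2). Its right-hand
component $g_n : X_n \longrightarrow Y_n$ is the identity for $n=0$ and the
restriction of $f_{n-1}$ for $n>0$. By naturality,
$(g_{n+1})_*u_{n+1} = \partial (g_n)_*u_n$ and hence
$(g_n)_*u_n = \partial^n u$ for all $n$. Being continuous, $h$ vanishes on
each $E_n$, so that the connecting maps of (2) are bijective. Since $g_n=0$
for large $n$, we conclude that $u=0$.

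(ii)$\rightarrow$(iii): As ${\bf P}$ consists of flat modules,
$h_n(X)=H_n((X \otimes {\bf P})_G)$ is a continuous homological functor. Its
value on $K[G/H]$ is $H_n({\bf P}_H)$.

(iii)$\rightarrow$(iv): This is clear.

(iv)$\rightarrow$(i): Let ${\bf C}$ be as in the definition and view
${\bf C}^*=\Hom_{KG}({\bf C},KG)$ as a complex of left modules. If
$\widetilde{\bf E}$ is the cone of ${\bf E} \longrightarrow K$, then
${\bf C}^* \otimes \widetilde{\bf E}$ is a complex of free $KG$-modules,
which is contractible over every $H \in \mathcal{H}$. By (iv), the map
\[ ({\bf C}^* \otimes {\bf E})_G \longrightarrow ({\bf C}^*)_G
   = \Hom_{KG}({\bf C},K) \]
is a quasi-isomorphism. Since $(C_i^* \otimes E_j)_G = \Hom_{KG}(C_i,E_j)$,
its source is the subcomplex of $\Hom_{KG}({\bf C},{\bf E})$ formed by the
maps with finitely many non-zero components. Its target has zeroth homology
equal to the group of chain maps ${\bf C} \longrightarrow K$, because
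$C_{-1}=0$. Surjectivity on $H_0$ is thus precisely assertion (i). \eop

\medskip

\noindent
The next result assumes nothing about the ring, the group or the family.

\begin{Theorem}
For a ring $k$, a group $G$ and a family $\mathcal{H}$, the following are
equivalent:

(i) $G$ is $K$-tame relative to $\mathcal{H}$ for all $K \in \Pi(k)$.

(ii) Over any crossed product $k*G$, a complex of flat modules is pure
acyclic provided that it is pure acyclic over $k*H$ for all
$H \in \mathcal{H}$.

(iii) Over any crossed product $k*G$, a complex of projective modules is
contractible provided that it is contractible over $k*H$ for all
$H \in \mathcal{H}$.

(iv) A complex of projective $kG$-modules is contractible provided that it is
contractible over $kH$ for all $H \in \mathcal{H}$.
\end{Theorem}

\pf
(i)$\rightarrow$(ii): Let ${\bf P}$ be such a complex and $L$ a right
$k*G$-module. We put ${\bf A}=L \otimes_k {\bf P}$ and choose a syzygy
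${\bf A}'$ of ${\bf A}$ over $\Z G$. By $\S$1.III and Lemma 1.1, ${\bf A}'$
consists of flat modules, ${\bf A}'_H$ is acyclic for all
$H \in \mathcal{H}$, and it suffices to prove that each group
$Y=H_n({\bf A}'_G) \simeq H_{n+1}(L \otimes_{k*G} {\bf P})$ is zero.

Let $K \in \Pi(k)$. The complexes ${\bf A}'_H$ consist of torsion-free
abelian groups, so that $K \otimes_{\Z} {\bf A}'_H$ is acyclic for all
$H \in \mathcal{H}$. Applying Proposition 2.1(iii) to
$K \otimes_{\Z} {\bf A}'$, we see that $K \otimes_{\Z} {\bf A}'_G$ is
acyclic. The universal coefficient theorem gives
$K \otimes_{\Z} Y = \Tor_1^{\Z}(K,Y)=0$. Hence, $Y$ is a torsion group if
$\mathbb{Q} \in \Pi(k)$, and it has no $p$-torsion if
$\mathbb{F}_p \in \Pi(k)$. The same conclusions hold for the prime fields
outside $\Pi(k)$: if $\mathbb{Q} \notin \Pi(k)$, then some positive integer
annihilates $L$, and if $\mathbb{F}_p \notin \Pi(k)$, then $p$ acts
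invertibly on $L$. Therefore, $Y=0$.

(ii)$\rightarrow$(iii) follows from $\S$1.I and (iii)$\rightarrow$(iv) is
clear.

(iv)$\rightarrow$(i): We fix $K \in \Pi(k)$ and verify Proposition 2.1(iv).
Let ${\bf A}$ be a complex of projective $KG$-modules that is contractible
over all $H \in \mathcal{H}$, and let ${\bf A}'$ be a syzygy of ${\bf A}$
over $\Z G$. For any subgroup $H \subseteq G$, projective $KH$-modules have
projective dimension at most $1$ over $\Z H$. Thus, ${\bf A}'$ consists of
projective $\Z G$-modules. If $H \in \mathcal{H}$, the cycles of ${\bf A}$
are $KH$-projective, so that the cycles of the acyclic complex ${\bf A}'$ are
$\Z H$-projective. Hence, ${\bf A}'$ is contractible over $\Z H$.

By (iv), the complex $k \otimes_{\Z} {\bf A}'$ is contractible over $kG$ and
so $k \otimes_{\Z} {\bf A}'_G$ is acyclic. The universal coefficient theorem
and Lemma 1.1 now show that $k \otimes_{\Z} H_n({\bf A}_G)=0$ for all $n$.
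Since $H_n({\bf A}_G)$ is a $K$-vector space and $k \otimes_{\Z} K \neq 0$,
it follows that ${\bf A}_G$ is acyclic. \eop

\medskip

\noindent
For the family of finite subgroups, the equivalence of (i) and (iv) is
Theorem B(i). We also note that, by definition,
\[ \T(\Z) \subseteq \T(k) = \textstyle\bigcap_{K \in \Pi(k)} \T(K) \]
for every ring $k$. The following statement contains Theorem A.

\begin{Theorem}
For a ring $k$ and a group $G$, the following are equivalent:

(i) $G$ is $K$-tame for all $K \in \Pi(k)$ and $\PP(k)=\Proj(k)$.

(ii) $\PP(k*G)=\Proj(k*G)$ for any crossed product $k*G$.

(iii) $\PP(kG)=\Proj(kG)$.

(iv) $G \in \T(k)$, the finite subgroups of $G$ have order invertible in $k$
and $\PP(k)=\Proj(k)$.
\end{Theorem}

\pf
(i)$\rightarrow$(ii): An acyclic complex of projective $k*G$-modules consists
of projective $k$-modules and is therefore contractible over $k$. We apply
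Theorem 2.2 with $\mathcal{H}=\{1\}$.

(ii)$\rightarrow$(iii): This is clear.

(iii)$\rightarrow$(iv): A complex that is contractible over the finite
subgroups is acyclic, so that $G \in \T(k)$ by Theorem 2.2. The other two
assertions are obtained by inducing complexes, as in
\cite[Corollary 2.2]{ET2}. If $H \subseteq G$ and ${\bf P}$ is an acyclic
complex of projective $kH$-modules, then $\ind_H^G{\bf P}$ is contractible,
and hence so is $(\ind_H^G{\bf P})_G={\bf P}_H$. For $H=1$, this says that
$\PP(k)=\Proj(k)$. If $H$ has prime order $p$, we take for ${\bf P}$ the
standard periodic complex with all terms equal to $kH$. Then, ${\bf P}_H$ has
terms $k$ and differentials alternately $0$ and $p$, so that $p$ is a unit.

(iv)$\rightarrow$(i): If $K \in \Pi(k)$, then $KH$ is semisimple for every
finite subgroup $H$. Hence, condition (iv) of Proposition 2.1 is the same for
the trivial family as for the family of finite subgroups. \eop

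\medskip

\noindent
By \cite[Corollary 2.2]{ET1}, these conditions are also equivalent to the
pure acyclicity of all acyclic complexes of flat $kG$-modules. Applying
Theorem 2.3 both to $k$ and to the prime fields, we obtain a statement in
which tameness does not appear.

\begin{Corollary}
For any ring $k$ and any group $G$, we have $\PP(kG)=\Proj(kG)$ if and only
if $\PP(k)=\Proj(k)$ and $\PP(KG)=\Proj(KG)$ for all $K \in \Pi(k)$. \eop
\end{Corollary}

\section{Closure properties of the class $\T(k)$}

\noindent
In this Section, we complete the proof of Theorem B. The argument for the
hierarchical operations is the familiar one; cf.\ \cite{DT,ET1}.

\begin{Proposition}
The class $\T(k)$ contains the finite groups and is closed under subgroups
and $\LH$. If $k$ is commutative, it is also closed under $\Phi(k)$ and
$\Phi(k)_{flat}$, so that $\Fbar(k) \subseteq \T(k)$. In particular,
$\Fbar(\Z) \subseteq \T(k)$ for every ring $k$.
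\end{Proposition}

\pf
We use the description of $\T(k)$ in Theorem B(i), which clearly applies to
finite groups. Let $H$ be a subgroup of a $\T(k)$-group $G$ and ${\bf P}$ a
complex of projective $kH$-modules that is contractible over the finite
subgroups. By Mackey's formula, $\ind_H^G{\bf P}$ has the same property and
is therefore contractible. So is its $kH$-direct summand ${\bf P}$.

Now let $G$ be any group, ${\bf P}$ a complex of projective $kG$-modules that
is contractible over the finite subgroups and $M=\bigoplus_n Z_n{\bf P}$.
Then, $M$ is projective over every $\T(k)$-subgroup of $G$. By $\S$1.I, the
complex ${\bf P}$ is contractible once $M$ has finite flat dimension over
$kG$. This settles the operations $\Phi(k)$ and $\Phi(k)_{flat}$. If $G$ acts
on a $d$-dimensional contractible complex with stabilizers in $\T(k)$, then
tensoring the cellular chain complex with $M$ gives $\pd_{kG}M \leq d$. Thus,
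$\HH\T(k)=\T(k)$. Finally, if all finitely generated subgroups $H$ of $G$ lie
in $\T(k)$, then $\Tor_1^{kG}(-,M)=\varinjlim_H \Tor_1^{kH}(-,M)=0$. \eop

\medskip

\noindent
For extensions, the essential case is the following one. Its proof uses
Proposition 2.1(ii) for a functor that is not defined by tensoring with a
complex over the subgroup.

\begin{Lemma}
Let $K=\mathbb{F}_p$ and let $N$ be a normal subgroup of index $p$ in $G$. If
$N \in \T(K)$, then $G \in \T(K)$.
\end{Lemma}

\pf
Let ${\bf P}$ be a complex of projective $KG$-modules that is contractible
over the finite subgroups. Since $N \in \T(K)$, it is also contractible over
$N$. The continuous homological functor $t_n(Y)=H_n((Y \otimes {\bf P})_G)$
on $KG$-modules therefore vanishes on all modules that are induced from $N$
or from a finite subgroup. By Proposition 2.1, we have to show that
$t_*(K)=0$.

For a $KN$-module $X$, consider the tensor induced $KG$-module
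\[ T(X) = \bigotimes_{c \in G/N} \left( K[c] \otimes_{KN} X \right) , \]
where $g \in G$ maps the factor indexed by the coset $c$ to that indexed by
$gc$. We claim that $h=t \circ T$ is a continuous homological functor on
$KN$-modules. Continuity is clear, as $T$ commutes with filtered colimits.

Given an exact sequence
$0 \rightarrow X' \rightarrow X \rightarrow X'' \rightarrow 0$, let
$T^j \subseteq T(X)$ be the span of the elementary tensors having at least
$j$ factors that come from $X'$. These are $KG$-submodules, with $T^p=T(X')$
and $T^0/T^1=T(X'')$. The quotient $T^j/T^{j+1}$ is a direct sum of subspaces
indexed by the $j$-element subsets of $G/N$, and $G$ permutes these subspaces
in the same way as the subsets. For $0<j<p$, the stabilizer of such a subset
is $N$, so that $T^j/T^{j+1}$ is induced from $N$. Hence, $t$ vanishes on
$T^1/T^p$ and the natural map $T(X)/T(X') \longrightarrow T(X'')$ induces
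isomorphisms on $t_*$. The long exact sequence for $t$ associated with
$T(X') \subseteq T(X)$ is thus a natural long exact sequence for $h$. This
proves the claim.

If $H \subseteq N$ is finite, then $T(K[N/H])$ is the permutation module on
the set of sections of the map $G/H \longrightarrow G/N$. The stabilizer of a
section meets $N$ in a subgroup of a conjugate of $H$ and is therefore
finite. Hence, $h$ vanishes on $K[N/H]$. Proposition 2.1(ii), applied to $N$,
now yields $t_*(K)=h_*(K)=0$. \eop

\begin{Theorem}
For any ring $k$, the class $\T(k)$ is closed under extensions.
\end{Theorem}

\pf
We may assume that $k=K$ is a prime field. Let $N$ be a normal subgroup of
$G$, such that both $N$ and $G/N$ lie in $\T(K)$.

Suppose first that $G/N$ is finite. If $K=\mathbb{F}_p$, let $S/N$ be a Sylow
$p$-subgroup of $G/N$; if $K=\mathbb{Q}$, let $S=N$. Repeated use of Lemma
3.2 shows that $S \in \T(K)$. Since $[G:S]$ is invertible in $K$, a
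$KS$-linear contraction of a complex of $KG$-modules can be averaged to a
$KG$-linear one. Hence, $G \in \T(K)$.

In general, let ${\bf P}$ be a complex of projective $KG$-modules that is
contractible over the finite subgroups. By the first case, it is contractible
over the preimage of any finite subgroup of $G/N$. Since $\Pi(KN)=\{K\}$, we
may apply Theorem 2.2(iii) to the crossed product $KG=(KN)*(G/N)$ and
conclude that ${\bf P}$ is contractible. \eop

\begin{Corollary}
Let $H$ be a subgroup of finite index in a group $G$, all of whose finite
subgroups have order invertible in $k$. If $\PP(kH)=\Proj(kH)$, then
$\PP(kG)=\Proj(kG)$.
\end{Corollary}

\pf
By Theorem 2.3, $H \in \T(k)$ and $\PP(k)=\Proj(k)$. The normal core of $H$
lies in $\T(k)$ by Proposition 3.1, and hence so does $G$ by Theorem 3.3. We
then apply Theorem 2.3 to $G$. \eop

\medskip

\noindent
The hierarchical operations build a group out of its subgroups. Tameness can
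also be transported along homomorphisms that are not injective.

\begin{Proposition}
Let $K$ be a prime field and $(G_i \longrightarrow G)_i$ a collection of
homomorphisms from $K$-tame groups, whose kernels $N_i$ satisfy
$\hd_K N_i < \infty$. Assume that there is an integer $d \geq 1$, such that:

(a) $H_n(N_i,K)=0$ for all $i$ and all $n \geq d$, and

(b) $\bigoplus_i H_d(G_i,M) \longrightarrow H_d(G,M)$ is surjective for every
$KG$-module $M$.
\newline
Then, $G$ is $K$-tame.
\end{Proposition}

\pf
Let ${\bf P}$ be an acyclic complex of projective $KG$-modules with cycles
$Z_j$. We fix $i$ and put $e=\hd_KN_i$. Each $P_j$ is projective over
$K[G_i/N_i]$. By Shapiro's lemma, it has flat dimension at most $e$ over
$KG_i$ and $H_n(G_i,P_j)=0$ for $n \geq d$. An $e$-th syzygy of ${\bf P}$
over $KG_i$ is thus an acyclic complex of flat modules, which is pure acyclic
by Theorem 2.2. It follows that every $Z_j$ has flat dimension at most $e$
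over $KG_i$, and hence
\[ H_d(G_i,Z_j) \simeq H_{d+e}(G_i,Z_{j-e}) = 0 . \]
By (b), $H_d(G,Z_j)=0$ for all $j$. Dimension shifting over $KG$ gives
$H_1(G,Z_j)=0$ for all $j$, so that ${\bf P}_G$ is acyclic. Proposition 2.1
finishes the proof. \eop

\medskip

\noindent
As homology commutes with filtered colimits of groups, we obtain:

\begin{Corollary}
Let $K$ be a prime field. A filtered colimit $G$ of $K$-tame groups $G_i$ is
$K$-tame, provided that the kernels of the maps $G_i \longrightarrow G$ have
uniformly bounded homological dimension over $K$. \eop
\end{Corollary}

\noindent
We now use a special case of the construction of Fournier-Facio and Sun
\cite[\S 4]{FS}: {\em Given a sequence $(\Gamma_i)_i$ of non-elementary
torsion-free hyperbolic groups, there is a finitely generated torsion-free
group $G$, all of whose proper subgroups are cyclic, and homomorphisms
$\Gamma_i \longrightarrow G$ that induce isomorphisms
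$\bigoplus_i H_n(\Gamma_i,M) \simeq H_n(G,M)$ for all $n \geq 3$ and all
$\Z G$-modules $M$.} This is only needed to show that the inclusions in
Theorem B(ii) are proper.

\begin{Corollary}
There is a finitely generated torsion-free group in $\T(\Z)$ that lies
outside $\Fbar(k)$ for every non-zero commutative ring $k$.
\end{Corollary}

\pf
For $i \geq 3$, let $\Gamma_i$ be the fundamental group of a closed
orientable hyperbolic $i$-manifold, and let $G$ be as above. If $N_i$ is the
kernel of $\Gamma_i \longrightarrow G$ and $K$ is a prime field, then
$H_n(N_i,K)$ is a direct summand of $H_n(\Gamma_i,KG)$, which embeds into
$H_n(G,KG)=0$ for $n \geq 3$. Proposition 3.5 applies with $d=3$, so that
$G \in \T(\Z)$ by Theorem 2.3.

On the other hand, $H_i(G,k) \neq 0$ for all $i \geq 3$ and hence
$\hd_kG=\infty$. Let $\mathfrak{C}$ be the class of all groups that are not
isomorphic to $G$. The $\mathfrak{C}$-subgroups of $G$ are cyclic and the
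trivial module $k$ has projective dimension at most $1$ over them. Thus, $G$
lies neither in $\Phi(k)\mathfrak{C}$ nor in $\Phi(k)_{flat}\mathfrak{C}$,
and it does not act on a finite dimensional contractible complex with
stabilizers in $\mathfrak{C}$. Hence, $\HH\mathfrak{C}=\mathfrak{C}$ and,
$G$ being finitely generated, $\LH\mathfrak{C}=\mathfrak{C}$. It follows that
$\Fbar(k) \subseteq \mathfrak{C}$. \eop

\section{Sharpness of the criterion}

\noindent
We prove Theorem C, using an obstruction to tameness and a family of groups
indexed by trees.

\medskip

\noindent
{\sc I.\ Nested direct squares.}
Direct powers of a group inside itself were used by Gandini \cite{Ga}, in
order to place the first Grigorchuk group outside $\HH\mathfrak{F}$. Here,
nested squares serve to construct a complex.

\begin{Lemma}
Let $(G_n)_{n \geq 0}$ be finitely generated infinite groups, such that
$G_{n+1} \times G_{n+1}$ is a subgroup of $G_n$ for all $n$. Then,
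$\PP(kG_0) \neq \Proj(kG_0)$ for every non-zero ring $k$.
\end{Lemma}

\pf
The set $\Pi(k)$ is not empty, so that by Corollary 2.4 we may assume that
$k=K$ is a field.

We first find a universal class in degree one. Let $\Gamma$ be an infinite
group with generators $s_1,\ldots,s_r$ and augmentation ideal $I$. Any class
in $H_1(\Gamma,M)=\ker(I \otimes_{K\Gamma} M \rightarrow M)$ has the form
$\sum_i (s_i-1) \otimes m_i$, where $\sum_i (s_i-1)m_i=0$. Let $U$ be the
module with generators $x_1,\ldots,x_r$ and the single relation
$\sum_i (s_i-1)x_i=0$. Then, every class in $H_1(\Gamma,M)$ is the image of
$u=\sum_i (s_i-1) \otimes x_i$ under a suitable map $U \longrightarrow M$. In
particular, $u \neq 0$: otherwise the finitely presented $K\Gamma$-module $K$
would be flat, hence projective, and $\Gamma$ would be finite.

Next, for a $KG_{n+1}$-module $M$ we define
\[ S_n(M) = \ind_{G_{n+1} \times G_{n+1}}^{G_n} (M \boxtimes M)
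   \;\; \mbox{and} \;\;
   \Theta_n(M) = \ker \left( \ind_1^{G_n} S_n(M) \longrightarrow S_n(M)
   \right) . \]
The functor $\Theta_n$ commutes with filtered colimits and there is a natural
isomorphism
\[ H_1(G_n,\Theta_n(M)) \simeq H_2(G_{n+1} \times G_{n+1},M \boxtimes M) . \]
For $v \in H_1(G_{n+1},M)$, let $\theta(v)$ be the class that corresponds to
$v \times v$. It depends naturally on $(M,v)$ and, by the K\"{u}nneth
formula, it is non-zero if $v$ is.

Let $(M_n^0,u_n^0)$ be the pair $(U,u)$ for $\Gamma=G_n$ and define
\[ M_n^{j+1}=\Theta_n(M_{n+1}^j) \;\;\; \mbox{and} \;\;\;
   u_n^{j+1}=\theta(u_{n+1}^j) . \]
All of these classes are non-zero. Universality provides maps
$\phi_n^0 : M_n^0 \longrightarrow M_n^1$ that send $u_n^0$ to $u_n^1$, and we
put $\phi_n^{j+1}=\Theta_n(\phi_{n+1}^j)$. By induction, $\phi_n^j$ sends
$u_n^j$ to $u_n^{j+1}$. The colimits $M_n=\varinjlim_j M_n^j$ therefore
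satisfy $H_1(G_n,M_n) \neq 0$ and $M_n \simeq \Theta_n(M_{n+1})$. We obtain
exact sequences
\begin{equation}
 0 \longrightarrow M_n \longrightarrow P_n^0 \longrightarrow S_n(M_{n+1})
   \longrightarrow 0 ,
\end{equation}
where $P_n^0$ is a free $KG_n$-module.

Suppose that exact sequences
$0 \rightarrow M_n \rightarrow P_n^0 \rightarrow \cdots \rightarrow P_n^j$
with all $P_n^i$ free have been constructed for every $n$. We form the
external tensor square of the complex
$P_{n+1}^0 \rightarrow \cdots \rightarrow P_{n+1}^j$, keep its terms of
degree at most $j$ and induce to $G_n$. By the K\"{u}nneth formula, this
gives an exact sequence of the same kind for $S_n(M_{n+1})$. Splicing it with
(3), we get a sequence for $M_n$ with one more term. By induction on $j$, the
new sequences extend the old ones. Hence, $M_0$ has a coresolution by free
modules and lies in $\PP(KG_0)$. It is not projective, since
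$H_1(G_0,M_0) \neq 0$. \eop

\medskip

\noindent
{\sc II.\ Groups associated with trees.}
We recall the Higman-Neumann-Neumann embedding
\cite[Chapter IV, Theorem 3.1]{LS}. If $A$ is a group with a generating
sequence $(c_n)_{n \geq 1}$, then
\[ E(A) = \langle A,a,b,t \mid t^{-1}at=b , \;
   t^{-1}b^{-n}ab^nt=c_na^{-n}ba^n \;\; (n \geq 1) \rangle \]
is an HNN extension of $A * \langle a,b \rangle$, whose associated subgroups
are free on the displayed elements. It is infinite, contains $A$ and is
torsion-free if $A$ is. The relations express each $c_n$ as a word in $a,t$
that does not depend on $A$. Thus, $E(A)$ is the quotient of the free group
$F=\langle a,t \rangle$ by the relators of $A$, rewritten by means of these
words.

\begin{Lemma}
Let $K$ be a field and $E=E(A)$.

(i) There is an exact sequence
$0 \rightarrow Q_2 \rightarrow Q_1 \rightarrow K[E/A] \rightarrow K
\rightarrow 0$, where $Q_1$ and $Q_2$ are free $KE$-modules.

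(ii) Let $B \longrightarrow A$ be an epimorphism with kernel $L$ that
respects the generating sequences, and let $N$ be the kernel of
$E(B) \longrightarrow E$. Then, $H_1(L,K) \longrightarrow H_1(N,K)$ is a
split monomorphism of $KA$-modules.
\end{Lemma}

\pf
A classifying space for the HNN extension $E(B)$ is obtained from one for $B$
by attaching three loops and one $2$-cell for each displayed relation. Let
$Y$ be its covering with deck group $E$ and $X \subseteq Y$ the preimage of
the classifying space for $B$. We use coefficients in $K$. The relative chain
complex $Q_2 \rightarrow Q_1$ of $(Y,X)$ and the boundary map
$Q_1 \rightarrow H_0(X)=K[E/A]$ are read off from the relations and do not
depend on $B$.

For $B=A$, the space $Y$ and the components of $X$ are contractible; this
gives (i). Hence, for any $B$, we have $H_2(Y,X)=0$ and the map
$H_1(Y,X) \longrightarrow H_0(X)$ is injective. Consequently,
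$H_1(X)=\ind_A^E H_1(L,K)$ maps isomorphically onto $H_1(Y)=H_1(N,K)$, and
(ii) follows. \eop

\medskip

\noindent
For a sequence $(B_j)_{j \geq 0}$ of quotients of $F$, we put
\[ \Psi((B_j)_j) = E \Big( \textstyle\bigoplus_j (B_j \times B_j) \Big) , \]
where the generating sequence lists the four generators of each summand in
turn. This is again a quotient of $F$. Its relators are some fixed
commutators, together with two rewritten copies of the relators of each
$B_j$. In particular, $\Psi$ respects passage to further quotients and to
direct limits of such quotients.

A tree is a non-empty set $\tau$ of finite sequences of non-negative
integers, which is closed under taking initial segments. It is well-founded
if it has no infinite branch. We define quotients $G_s^m$ of $F$ for all
finite sequences $s$ and all $m \geq 0$. If $s \notin \tau$, then $G_s^m=1$.
If $s \in \tau$, then
\[ G_s^0=F \;\;\; \mbox{and} \;\;\; G_s^{m+1}=\Psi((G_{sj}^m)_j) . \]
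By induction, these groups are torsion-free and $G_s^{m+1}$ is a quotient of
$G_s^m$. The direct limits $G_s=\varinjlim_m G_s^m$ are therefore
torsion-free and satisfy
\begin{equation}
 G_s = E \Big( \textstyle\bigoplus_j (G_{sj} \times G_{sj}) \Big)
\end{equation}
for all $s \in \tau$. We write $G(\tau)$ for the group attached to the empty
sequence.

\medskip

\noindent
{\sc III.\ Modules of type FP$_2$.}
Let $D=G(\tau)$, where $\tau$ consists of all finite sequences of zeros.
Thus, $D=E(D \times D)$ is the direct limit of the groups $D_m$, where
$D_0=F$ and $D_{m+1}=E(D_m \times D_m)$.

\begin{Theorem}
For any non-zero ring $k$, we have $\PP(kD) \neq \Proj(kD)$. For any field
$K$, every $KD$-module of type FP$_2$ has finite projective dimension.
\end{Theorem}

\pf
The first assertion follows from Lemma 4.1. For the second one, let $N_m$ be
the kernel of $D_m \longrightarrow D$ and $V_m=H_1(N_m,K)$. The extension
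$D_m$ determines a class $\alpha_m \in H^2(D,V_m)$, which we view as a
morphism $K \longrightarrow V_m[2]$ in the derived category. These classes
are compatible and $\varinjlim_m V_m=0$. Let $M$ be a module of type FP$_2$.
The class
$\alpha_0 \otimes M \in \operatorname{Ext}^2_{KD}(M,V_0 \otimes M)$ is
represented by a cocycle with finitely generated image. That image is
annihilated in some $V_m \otimes M$, so that $\alpha_m \otimes M=0$. We fix
such an $m$ and put $q=2^m$.

Iterating the inclusions $D_j \times D_j \subseteq D_{j+1}$, we obtain a
subgroup $D_0^q \subseteq D_m$, which maps onto a subgroup $D^q \subseteq D$
with kernel $N_0^q$. Let $\pi_1,\ldots,\pi_q : D^q \longrightarrow D$ be the
projections. The map
\[ H_1(N_0^q,K) = \textstyle\bigoplus_i \pi_i^*V_0 \longrightarrow V_m \]
is a composite of direct sums of maps as in Lemma 4.2(ii). It is therefore a
split monomorphism of $KD^q$-modules. It carries the extension class
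$(\pi_i^*\alpha_0)_i$ of $D_0^q$ to the restriction of $\alpha_m$. Hence,
$\pi_i^*\alpha_0 \otimes M=0$ over $D^q$ for every $i$.

Let ${\bf X}$ be the chain complex of the Cayley graph of $D$ with respect to
$a,t$. It consists of free $KD$-modules in degrees $0$ and $1$, and up to
sign $\alpha_0$ is the class of the relation sequence
$0 \rightarrow V_0 \rightarrow X_1 \rightarrow X_0 \rightarrow K
\rightarrow 0$. The vanishing of $\pi_i^*\alpha_0 \otimes M$ thus makes $M$ a
retract of $\pi_i^*{\bf X} \otimes M$ in the derived category of $KD^q$.
Using this for $i=1,\ldots,q$ in turn, we see that $M$ is a retract of
\[ \pi_1^*{\bf X} \otimes \cdots \otimes \pi_q^*{\bf X} \otimes M . \]
This is a complex of free $KD^q$-modules in degrees $0,\ldots,q$, so that
$\pd_{KD^q}M \leq q$.

It remains to pass from $D^q$ to $D$. By Lemma 4.2(i), the $KD$-module $K$
has a resolution of length $2$ whose terms are $K[D/(D \times D)]$ and two
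free modules. Its $r$-th external tensor power is a resolution of length $2r$
over $D^r$ by permutation modules, whose stabilizers are conjugate to
subgroups of $D^{2r} \subseteq D^r$. Tensoring with $M$, we get
$\pd_{KD^r}M \leq \pd_{KD^{2r}}M+2r$. Applying this for
$r=2^{m-1},\ldots,2,1$, we conclude that $\pd_{KD}M<\infty$. \eop

\medskip

\noindent
{\sc IV.\ The space of marked groups.}
Let $\mathcal{G}$ be the space of marked $2$-generator groups, that is, the
closed subset of $\{0,1\}^F$ formed by the normal subgroups of $F$. Recall
that a set is coanalytic if its complement is the projection of a Borel
subset of a product of Polish spaces.

\begin{Theorem}
Let $k$ be a non-zero ring with $\PP(k)=\Proj(k)$. The set $\mathcal{X}$ of
torsion-free groups $G \in \mathcal{G}$ with $\PP(kG)=\Proj(kG)$ is
coanalytic but not Borel.
\end{Theorem}

\pf
Let $K$ be a prime field. A complex ${\bf C}$ as in the definition of
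tameness, together with a chain map to $K$, is specified by a sequence
$\sigma$ of finite matrices over the countable ring $KF$. That $\sigma$
defines such data over a given $G \in \mathcal{G}$ is a Borel condition on
$(G,\sigma)$. A lift that vanishes in large degrees is specified by finitely
many linear combinations of tuples of elements of $F$. There are countably
many candidates, so that the existence of such a lift is also a Borel
condition. Hence, the $K$-tame groups form a coanalytic set. Since $\Pi(k)$
is countable and torsion-freeness is a closed condition, Theorem 2.3 shows
that $\mathcal{X}$ is coanalytic.

For any $w \in F$, the set of trees for which $w=1$ in $G_s^m$ is open. This
follows by induction on $m$, since a relation is a consequence of finitely
many relators. Therefore, the map $\tau \mapsto G(\tau)$ is Borel.

The class $\LH\mathfrak{F}$ is closed under extensions, ascending unions,
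free products and HNN extensions \cite{Krop}. If $\tau$ is well-founded, then
(4) and well-founded induction show that $G_s \in \LH\mathfrak{F}$ for all
$s$. Thus, $G(\tau) \in \mathcal{X}$, by Proposition 3.1 and Theorem 2.3. If
$\tau$ has an infinite branch, then the groups $G_s$ along that branch
satisfy the hypotheses of Lemma 4.1, so that $G(\tau) \notin \mathcal{X}$.
The preimage of $\mathcal{X}$ is thus the set of well-founded trees, which is
not Borel \cite[\S 27.A]{Ke}. \eop

\medskip

\noindent
{\bf Remarks 4.5.}
(i) Containing a copy of a given finitely generated group is a Borel
condition on $\mathcal{G}$. By Theorem 4.4, no countable list of forbidden
finitely generated subgroups characterizes the equality
$\PP(kG)=\Proj(kG)$.

(ii) Type FP$_2$ is best possible in Theorem 4.3. If all finitely presented
$KG$-modules have finite projective dimension, then a continuous homological
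functor that vanishes on $KG$ vanishes on every module, so that $G$ is
$K$-tame.

(iii) The groups $D_m$ have finite cohomological dimension, whereas their
direct limit $D$ is not tame. Hence, the uniform bound in Corollary 3.6
cannot be omitted.

(iv) An injective version of the theorem of Emmanouil and Talelli is proved
in \cite[Theorem 3.4]{ET2} for a subclass of $\Fbar(k)$. We have not been
able to decide whether all acyclic complexes of injective $KG$-modules are
contractible for every $K$-tame group $G$. The proof of Proposition 2.1 does
not dualize, because of the $\varprojlim^1$ terms that arise.

\end{document}
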